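\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\Cs}{$\mathrm{C}^*$-al\-ge\-bra}
\newcommand{\Css}{$\mathrm{C}^*$-sub\-al\-ge\-bra}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{Endomorphisms of non-type I \Cs s\\ with maximal uncomplemented images}
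\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every separable \Cs{} which is not of type I is shown to have an asymptotically inner endomorphism whose image is a maximal \Css{} and is not complemented as a Banach space. This property characterizes the non-type I algebras among separable \Cs s. As an application, we complete the answer to a question of Kirchberg: a unital separable nuclear \Cs{} is transportable in $\cO_2$ if and only if it is finite dimensional.
\end{abstract}

\section{Introduction}\label{Sec1}
The classification theory of amenable \Cs s has become a source of endomorphisms with unexpected properties. Suzuki \cite[Theorem 5.1]{Suz} proved that every simple $\cO_\infty$-absorbing \Cs{} has an endomorphism with no intermediate \Cs s and no conditional expectation. Answering a question of Kirchberg, Sato \cite{Sat} constructed an endomorphism of the Jiang--Su algebra $\cZ$ with no conditional expectation. He deduced that if there is a unital embedding between two unital nuclear $\cZ$-absorbing \Cs s, then there is one with no conditional expectation. In both works the endomorphism is built on a model algebra and carried to other algebras by tensorial absorption. In another direction, Kishimoto \cite{Kis} constructed asymptotically inner endomorphisms of separable nuclear non-type I algebras with a prescribed effect on representations.

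Our strategy uses neither absorption nor nuclearity of the given algebra $A$, and has three steps. First, one irreducible representation of $A$ is perturbed into two homomorphisms $\rho_0$, $\rho_1$ from $A$ to the multiplier algebra of $\K\otimes\cO_2$, whose difference maps $A$ onto $\K\otimes\cO_2$. Second, we examine the subalgebra $B$ on which they agree. It is maximal because $\K\otimes\cO_2$ is simple, and it is uncomplemented by Glimm's lemma. Third, the vanishing of the K-theory of $\cO_2$ allows us to deform the inclusion $B\subset A$ into an isomorphism. The result is as follows.

\begin{theorem}\label{Thm1.1}
\leavevmode
\begin{itemize}
\item[\rm (i)] Every separable \Cs{} $A$ which is not of type I has an asymptotically inner endomorphism $\varphi$ such that
\begin{itemize}
\item[\rm (a)] there is no bounded linear projection from $A$ onto $\varphi(A)$;
\item[\rm (b)] no closed $\varphi(A)$-bimodule lies strictly between $\varphi(A)$ and $A$.
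\end{itemize}
In particular, $\varphi$ has no conditional expectation, and $\varphi(A)$ is a maximal \Css{} of $A$.
\item[\rm (ii)] If $A$ is a separable \Cs{} of type I, then the image of an approximately inner endomorphism of $A$ is never a maximal \Css.
\item[\rm (iii)] Let $B=B_1\otimes B_0$, where $B_1$ is any non-zero \Cs{} and $B_0$ is separable and not of type I. Every embedding $\iota$ of $B$ into a \Cs{} $A$ is a point-norm limit of embeddings whose images are uncomplemented in $A$. These can be taken unital if $\iota$ is unital.
\end{itemize}
\end{theorem}

Taking $B_0=\cZ$ in (iii) recovers \cite[Theorem 1.1]{Sat}, with no nuclearity assumption, no assumption on the target, and with all bounded projections excluded. Part (i) extends the separable case of Suzuki's theorem to all non-type I algebras, and (ii) shows that this is exactly the class in which (i) holds. Separability cannot be omitted from (i), since every embedding of the injective algebra $\B(\ell^2)$ has a conditional expectation. In Theorem \ref{Thm4.3} we determine all the algebras which are transportable in $\cO_2$; the $\cZ$-absorbing case is \cite[Theorem 4.2]{Sat}.

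\bigskip

We end this section with our conventions and the standard results to be used. The symbol $\otimes$ denotes the minimal tensor product, and $\K=\K(\cH)$ the compact operators on a separable infinite dimensional Hilbert space $\cH$. An \emph{embedding} is an injective $*$-homomorphism. A \emph{conditional expectation} for an embedding is a completely positive contractive left inverse of it. A closed subspace is \emph{uncomplemented} if it is not the range of a bounded linear projection. Thus an embedding has uncomplemented image exactly when it has no bounded linear left inverse. Maximal subalgebras are proper by definition.

An endomorphism of $A$ is \emph{approximately inner} if it is a point-norm limit of maps $\Ad u_n$ with $u_n$ unitary multipliers. It is \emph{asymptotically inner} if it is the point-norm limit of $\Ad u_t$ for a norm continuous path $(u_t)_{t\geq0}$ of unitaries with $u_0=1$, taken in $A$ or, if $A$ is non-unital, in its unitization. Such endomorphisms are isometric.

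\begin{itemize}
\item[(F1)] (Glimm; \cite[Theorem 9.1]{Dix}.) If a separable \Cs{} is of type I, then the image of every irreducible representation contains the compact operators, and irreducible representations with equal kernels are equivalent. Otherwise it has an irreducible representation $\sigma$ on $\cH$ whose image meets $\K$ only in $0$.
\item[(F2)] (Voiculescu's theorem and Glimm's lemma; \cite[Sections 1.7 and 1.4]{BO}.) Let $A$ be unital and separable, and $\sigma$ a unital representation on $\cH$ with $\sigma(A)\cap\K=0$. Then $\sigma$ is approximately unitarily equivalent to its countably infinite multiple. Every state of $A$ vanishing on $\ker\sigma$ is the weak$^*$ limit of $\langle\sigma(\cdot)\zeta_m,\zeta_m\rangle$ for some orthonormal sequence $(\zeta_m)$.
\item[(F3)] (\cite[Theorem 3.12.14]{Ped}.) The convex hull of an approximate unit of an ideal of $A$ contains an approximate unit which asymptotically commutes with $A$.
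\item[(F4)] (\cite{Cun}, \cite[Chapter 5]{Ror}.) The Cuntz algebra $\cO_2$ is simple and nuclear, its unitary group is connected, and its non-zero projections are all equivalent. It is isomorphic to $\cO_2\otimes\cO_2$, and it has unital endomorphisms $\gamma_n$ with $\|[\gamma_n(c),c']\|\to0$ for all $c,c'\in\cO_2$.
\end{itemize}

\section{Equalizers of perturbed representations}\label{Sec2}
In this section $A$ is a unital separable \Cs{} which is not of type I, and $\sigma$ is an irreducible representation of $A$ on $\cH$ with $\sigma(A)\cap\K=0$. We first perturb $\sigma\otimes1$ so that its image becomes as large as possible.

\begin{definition}\label{Def2.1}
For a unital \Cs{} $C$, set $M_C=\B(\cH)\otimes C$ and $D_C=\K\otimes C$. We regard $M_C$ as an algebra of multipliers of $D_C$, and hence as a subalgebra of $D_C^{**}$. Let $\cU_C$ be the group of unitaries $U\in M_C$ with $U-1\in D_C$, and let $\sigma_C(a)=\sigma(a)\otimes1$ for $a\in A$. We write $Y_C$ for the point-norm closure of $\{\Ad U\circ\sigma_C : U\in\cU_C\}$ in the set of unital $*$-homomorphisms from $A$ to $M_C$. The normal extension of $\rho\in Y_C$ is denoted by $\brho:A^{**}\to D_C^{**}$.
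\end{definition}

The next proposition is a relative of the results of Blackadar \cite{Bla} and Kirchberg \cite{Kir} which realize nuclear algebras as subquotients of non-type I algebras. What matters for us is that $\rho$ can be found inside $Y_C$. The rotation in the proof is modelled on the one in \cite[Section 3]{KOS}, which goes back to Futamura, Kataoka and Kishimoto.

\begin{proposition}\label{Prop2.2}
If $C$ is unital, separable and nuclear, then $\brho$ is surjective for some $\rho\in Y_C$.
\end{proposition}
\begin{proof}
Since $A$ is separable, $Y_C$ is completely metrizable. For contractions $x,d\in D_C$ and $\varepsilon>0$, consider the open set
\[O(x,d,\varepsilon)=\{\rho\in Y_C : \|d^*(\rho(a)-x)d\|<\varepsilon\text{ for some contraction }a\in A\}.\]
We claim that it is dense. For $U\in\cU_C$, the homeomorphism $\rho\mapsto\Ad U\circ\rho$ of $Y_C$ carries $O(x,d,\varepsilon)$ onto $O(UxU^*,Ud,\varepsilon)$. The orbit of $\sigma_C$ is dense, so it is enough to show that $\sigma_C$ lies in the closure of every $O(x,d,\varepsilon)$. We therefore fix a finite set $F\subset A$ of self-adjoint elements and $\eta>0$, and look for $U\in\cU_C$ such that
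\begin{equation}\label{Eq1}
\|[U,\sigma_C(b)]\|<\eta\quad(b\in F),\qquad \Ad U^*\circ\sigma_C\in O(x,d,\varepsilon).
\end{equation}

Take a finite rank projection $p\in\K$ such that $P=p\otimes1$ satisfies $\|Pd-d\|<\varepsilon/8$. By nuclearity, there are unital completely positive maps $\alpha:C\to M_n$ and $\beta:M_n\to C$ for which the contraction
\[y=(\id\otimes\alpha)(PxP)=\sum_{j,l=1}^n y_{jl}\otimes e_{jl}\in p\K p\otimes M_n\]
satisfies $\|(\id\otimes\beta)(y)-PxP\|<\varepsilon/8$. Here $e_{jl}$ are the matrix units of $M_n$. Let $[c_{rj}]$ be the square root of the positive matrix $[\beta(e_{jl})]\in M_n(C)$. Then
\[\beta(e_{jl})=\sum_{r}c_{rj}^*c_{rl},\qquad \sum_{r,j}c_{rj}^*c_{rj}=1.\]

By (F3), there is a finite rank positive contraction $e\in\K$ with $ep=p$ and $\|[e,\sigma(b)]\|<\eta/8$ for $b\in F$. By (F2), there is an infinite sequence of isometries $W_k\in\B(\cH)$ with mutually orthogonal ranges such that $\|[W_k,\sigma(b)]\|<\eta/(8n^2)$ for all $k$ and $b\in F$. As $e$ is compact, $\|eW_k\|\to0$. Select $n^2$ of these isometries with $\|eW_k\|<\varepsilon/(16n^2)$, and label them $W_{rj}$, $1\leq r,j\leq n$. Put
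\[E=e\otimes1,\quad V=\sum_{r,j}W_{rj}\otimes c_{rj},\quad S=VE-EV^*,\quad U=\exp(\pi S/2).\]
Then $V$ is an isometry, $\|EV\|<\varepsilon/16$, and $\|[V,\sigma_C(b)]\|<\eta/8$ for $b\in F$. The element $S$ is skew-adjoint and belongs to $D_C$, so $U\in\cU_C$. For $b\in F$ we have $\|[S,\sigma_C(b)]\|<\eta/2$, which gives the first half of \eqref{Eq1}.

The function $f(\theta)=e^{-\theta S}(\cos\theta\,P+\sin\theta\,VP)$ has derivative
\[f'(\theta)=e^{-\theta S}(\cos\theta\,EV^*P-\sin\theta\,VEVP).\]
Both $EV^*P=EV^*EP$ and $VEVP$ have norm at most $\|EV\|$. Integrating over $[0,\pi/2]$, we get
\begin{equation}\label{Eq2}
\|VP-UP\|=\|f(\pi/2)-f(0)\|\leq2\|EV\|<\varepsilon/8.
\end{equation}
The operator $T=\sum_{r,j,l}W_{rj}y_{jl}W_{rl}^*$ is a direct sum of $n$ copies of $y$ and a zero operator. It is therefore a contraction, and
\[V^*(T\otimes1)V=\sum_{r,j,l}y_{jl}\otimes c_{rj}^*c_{rl}=(\id\otimes\beta)(y).\]
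Since $\sigma$ is irreducible and each $W_{rj}p$ has finite rank, Kaplansky's density theorem gives a contraction $a\in A$ with $\|(\sigma_C(a)-T\otimes1)VP\|<\varepsilon/8$. Thus $\|PV^*\sigma_C(a)VP-PxP\|<\varepsilon/4$, and by \eqref{Eq2},
\[\|P(U^*\sigma_C(a)U-x)P\|<\varepsilon/2.\]
Together with $\|Pd-d\|<\varepsilon/8$, this yields $\|d^*(U^*\sigma_C(a)U-x)d\|<\varepsilon$. The claim is proved.

Let $p_k$ be finite rank projections increasing to $1$, and put $P_k=p_k\otimes1$. By Baire's theorem, some $\rho$ belongs to $O(x,P_k,1/k)$ for all $k\in\N$ and all $x$ in a countable dense subset of the unit ball of $D_C$. For such an $x$ there are contractions $a_k\in A$ with $\|P_k(\rho(a_k)-x)P_k\|\to0$. Since $P_k$ increases to $1$ in $D_C^{**}$, it follows that $\rho(a_k)\to x$ in the weak$^*$ topology. The image of $\brho$ is weak$^*$ closed, so it is all of $D_C^{**}$.
\end{proof}

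From now on we write $M=\B(\cH)\otimes\cO_2$ and $D=\K\otimes\cO_2$. Proposition \ref{Prop2.2} with $C=\cO_2\oplus\cO_2$ provides a pair $\rho=(\rho_0,\rho_1)$ of unital $*$-homomorphisms $\rho_i:A\to M$ with the following properties.
\begin{itemize}
\item[(P1)] $\ker\rho_i=\ker\sigma$, and $\rho_i(a)-\sigma(a)\otimes1\in D$ for all $a\in A$.
\item[(P2)] There are unitaries $U_n\in1+D$ with $U_n\rho_0(a)U_n^*\to\rho_1(a)$ for all $a\in A$.
\item[(P3)] There is a central projection $z\in A^{**}$ such that $(\brho_0,\brho_1)$ maps $zA^{**}$ isomorphically onto $D^{**}\oplus D^{**}$.
\end{itemize}
Indeed, (P1) and (P2) hold because both $\rho_i$ belong to $Y_{\cO_2}$, and (P3) restates the surjectivity of $\brho$. We define
\[\delta=\rho_1-\rho_0:A\to D,\qquad B=\ker\delta.\]
Then $B$ is a \Css{} of $A$ containing the unit. Subalgebras of a similar kind occur in Putnam's work on excision in K-theory \cite{Put}. The proof of (iii) below adapts the classical argument that $C[0,1]$ is uncomplemented in a space of functions with jumps on a countable dense set; see \cite[Chapter 1]{BL}.

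\begin{proposition}\label{Prop2.3}
\leavevmode
\begin{itemize}
\item[\rm (i)] The map $\delta$ is surjective, and $\|\delta(a)\|=2\dist(a,B)$ for all $a\in A$.
\item[\rm (ii)] No closed $B$-bimodule lies strictly between $B$ and $A$.
\item[\rm (iii)] $B$ is uncomplemented in $A$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We have $\delta^{**}=\brho_1-\brho_0$, since both maps are weak$^*$ continuous and they agree on $A$. By (P3), for each contraction $y\in D^{**}$ there is a contraction $x\in A^{**}$ with $\brho_0(x)=-y$ and $\brho_1(x)=y$. Hence $\delta^{**}/2$ maps the unit ball onto the unit ball. So $\delta^*/2$ is isometric, which means that $\delta/2$ induces an isometry of $A/B$ onto $D$.

(ii) As $\delta$ has closed range, the weak$^*$ closure of $B$ in $A^{**}$ is $\ker\delta^{**}$. By (P3), $\brho_0(\ker\delta^{**})=D^{**}$. Thus $\rho_0(B)$ is weak$^*$ dense in $D^{**}$. Let $X$ be a closed $B$-bimodule with $B\subset X\subset A$. By (i), $J=\delta(X)$ is closed in $D$, and $X=\delta^{-1}(J)$. The identity
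\[\delta(bab')=\rho_0(b)\delta(a)\rho_0(b')\qquad(a\in A,\ b,b'\in B)\]
shows that $J$ is a $\rho_0(B)$-bimodule. Its weak$^*$ closure is therefore an ideal of $D^{**}$. By the Hahn--Banach theorem, this closure meets $D$ in $J$, so $J$ is an ideal of $D$. Since $D$ is simple, $X=B$ or $X=A$.

(iii) Suppose that $B$ is complemented. By (i) and the open mapping theorem, there is a bounded linear map $s:D\to A$ with $\delta\circ s=\id_D$. Fix a state $\tau$ of $\cO_2$. For a unit vector $\xi\in\cH$, let $\omega_\xi$ be its vector state, and let $q_\xi\in D$ be the tensor product of the projection onto $\C\xi$ with $1$. The states $\omega_{\xi,i}=(\omega_\xi\otimes\tau)\circ\rho_i$ of $A$ vanish on $\ker\sigma$, and
\[\omega_{\xi,1}(s(q_\xi))-\omega_{\xi,0}(s(q_\xi))=(\omega_\xi\otimes\tau)(q_\xi)=1.\]
Consequently
\begin{equation}\label{Eq3}
\max_{i=0,1}|\omega_{\xi,i}(s(q_\xi))|\geq1/2.
\end{equation}

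We construct an orthonormal sequence $(\xi_n)$ and indices $i_n\in\{0,1\}$ such that
\begin{equation}\label{Eq4}
|\omega_{\xi_n,i_n}(s(q_{\xi_k}))|>1/3\qquad(1\leq k\leq n).
\end{equation}
The first step is \eqref{Eq3}. Suppose that $\xi_1,\dots,\xi_n$ and $i_n$ are chosen. By (F2), there is a weakly null sequence of unit vectors $\zeta_m$ with $\omega_{\zeta_m}\circ\sigma\to\omega_{\xi_n,i_n}$ in the weak$^*$ topology. After a perturbation tending to $0$ in norm, we may take the $\zeta_m$ orthogonal to $\xi_1,\dots,\xi_n$. Since $\omega_{\zeta_m}\otimes\tau\to0$ pointwise on $D$, (P1) shows that \emph{both} $\omega_{\zeta_m,0}$ and $\omega_{\zeta_m,1}$ converge to $\omega_{\xi_n,i_n}$. For large $m$, both have modulus greater than $1/3$ at $s(q_{\xi_1}),\dots,s(q_{\xi_n})$. Let $\xi_{n+1}$ be such a $\zeta_m$, and choose $i_{n+1}$ by \eqref{Eq3}. This completes the induction.

By \eqref{Eq4}, for each $n$ there are scalars $\lambda_1,\dots,\lambda_n$ of modulus one with $\|s(\sum_k\lambda_kq_{\xi_k})\|>n/3$. But $\|\sum_k\lambda_kq_{\xi_k}\|=1$, so $s$ is unbounded, a contradiction.
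\end{proof}

\section{Uncomplemented embeddings}\label{Sec3}
To obtain an endomorphism, we have to identify $B$ with $A$. We shall find unitaries of $A$ which almost commute with a given finite subset of $B$ and move a given finite subset of $A$ close to $B$. They are first constructed in $1+D$, and then lifted to $A$ one exponential at a time.

We keep the notation of Section \ref{Sec2} up to the end of Proposition \ref{Prop3.3}. Set $M_\infty=\ell^\infty(\N,M)/c_0(\N,M)$. It contains $M$ as the constant sequences, and the similarly defined algebra $D_\infty$ as an ideal.

\begin{lemma}\label{Lem3.1}
For finite sets $F\subset B$ and $G\subset A$ and for $\varepsilon>0$, there are self-adjoint elements $d_1,\dots,d_N\in D$ such that, with $U=e^{id_1}\cdots e^{id_N}$,
\[\sum_{j=1}^N\|[d_j,\rho_1(b)]\|<\varepsilon\quad(b\in F),\qquad\|U\rho_0(a)U^*-\rho_1(a)\|<\varepsilon\quad(a\in G).\]
\end{lemma}
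\begin{proof}
Let $\Omega$ be the group of unitaries $g\in C(\T,\cO_2)$ with $g(1)=1$. For a projection $q\in\cO_2$, define $\ell_q\in\Omega$ by $\ell_q(\lambda)=\lambda q+1-q$. By (F4), all $\ell_q$ with $q\neq0,1$ lie in one path component of $\Omega$. If $q_1,q_2$ are non-zero orthogonal projections with $q_1+q_2\neq1$, then $\ell_{q_1+q_2}=\ell_{q_1}\ell_{q_2}$, so this is the component of the identity. It also contains $\ell_1=\ell_{q_1}\ell_{1-q_1}$. Subdividing a path and taking logarithms, we obtain self-adjoint elements $g_1,\dots,g_N\in C(\T,\cO_2)$ with
\[g_j(1)=0,\qquad\ell_1=e^{ig_1}\cdots e^{ig_N}.\]

Take $U_n$ from (P2) and $\gamma_n$ from (F4). For $c\in\cO_2$, the sequence $1\otimes\gamma_n(c)$ asymptotically commutes with every element of $M=\B(\cH)\otimes\cO_2$. Replacing $(\gamma_n)$ by a subsequence, we may also assume that $\|[1\otimes\gamma_n(c),U_n]\|\to0$ for all $c\in\cO_2$. The class $U_\infty\in M_\infty$ of $(U_n)$ commutes with $\rho_1(B)$, because $\rho_0=\rho_1$ on $B$. Hence there is a unital $*$-homomorphism
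\[\Theta:C(\T)\otimes\cO_2\to M_\infty\cap\rho_1(B)'\]
which sends $\ell_1$ to $U_\infty$ and $1\otimes c$ to the class of $(1\otimes\gamma_n(c))_n$.

Each $g_j$ lies in the closed ideal generated by $\ell_1-1$, and $U_\infty-1\in D_\infty$. So $\Theta(g_j)\in D_\infty$. Represent $\Theta(g_j)$ by a bounded sequence $(d_{j,n})_n$ of self-adjoint elements of $D$. Then
\[\|U_n-e^{id_{1,n}}\cdots e^{id_{N,n}}\|\to0,\qquad\|[d_{j,n},\rho_1(b)]\|\to0\quad(b\in B).\]
By (P2), the elements $d_j=d_{j,n}$ have the required properties for large $n$.
\end{proof}

The lifting rests on a convexity argument of the kind which produces quasicentral approximate units.

\begin{lemma}\label{Lem3.2}
Let $d\in D$ be self-adjoint, and let $F\subset B$ and $L\subset D$ be finite sets. There is a bounded sequence of self-adjoint elements $h_m\in A$ such that, for $b\in F$ and $y\in L$,
\[\limsup_{m\to\infty}\|[h_m,b]\|\leq\|[d,\rho_1(b)]\|,\qquad\|\delta(h_m)-d\|\to0,\qquad\|\rho_0(h_m)y\|\to0.\]
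\end{lemma}
\begin{proof}
By (P3), there is a self-adjoint $x\in zA^{**}$ with $\brho_0(x)=0$ and $\brho_1(x)=d$. For $b\in F$ the commutator $[x,b]$ lies in $zA^{**}$, so its norm is $r_b=\|[d,\rho_1(b)]\|$. Define a bounded linear map $\Lambda:A\to A^F\oplus D\oplus D^L$ by
\[\Lambda(h)=\big(([h,b])_{b\in F},\ \delta(h),\ (\rho_0(h)y)_{y\in L}\big).\]
Then $\Lambda^{**}(x)=(([x,b])_{b\in F},d,0)$. Consider the convex sets
\begin{align*}
Z_1&=\{\Lambda(h) : h=h^*\in A,\ \|h\|\leq\|x\|\},\\
Z_2&=\{((w_b)_{b\in F},d,0) : w_b\in A,\ \|w_b\|\leq r_b\}.
\end{align*}
By Kaplansky's density theorem, $\Lambda^{**}(x)$ belongs to the weak$^*$ closure of each of them in the bidual. Thus $0$ is in the weak closure of the convex set $Z_1-Z_2$, and hence in its norm closure. A sequence in $Z_1-Z_2$ tending to $0$ gives the elements $h_m$.
\end{proof}

\begin{proposition}\label{Prop3.3}
There is a norm continuous path $(v_t)_{t\geq0}$ of unitaries in $A$ with $v_0=1$ such that $\psi(b)=\lim_{t\to\infty}v_tbv_t^*$ exists for every $b\in B$ and defines an isomorphism $\psi$ of $B$ onto $A$.
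\end{proposition}
\begin{proof}
We first show that, for finite sets $F\subset B$ and $G\subset A$ and for $\varepsilon>0$, there is a continuous path $(u_t)_{t\in[0,1]}$ of unitaries in $A$ with $u_0=1$ and
\begin{equation}\label{Eq5}
\|[u_t,b]\|<\varepsilon\quad(b\in F,\ t\in[0,1]),\qquad\dist(u_1^*au_1,B)<\varepsilon\quad(a\in G).
\end{equation}
Take $d_1,\dots,d_N$ and $U$ from Lemma \ref{Lem3.1}. Apply Lemma \ref{Lem3.2} to each $d_j$, with $L=\{d_1,\dots,d_N\}$, to get sequences $(h_{j,m})_m$. Put
\[u_{t,m}=e^{ith_{1,m}}\cdots e^{ith_{N,m}}.\]
Since $\|[u_{t,m},b]\|\leq\sum_j\|[h_{j,m},b]\|$, the first condition in \eqref{Eq5} holds for large $m$.

Let $k_j\in M_\infty$ be the class of $(\rho_0(h_{j,m}))_m$. Then $k_jd_l=0=d_lk_j$ for all $j,l$, and the class of $(\rho_1(h_{j,m}))_m$ is $d_j+k_j$. Therefore
\[e^{i(d_1+k_1)}\cdots e^{i(d_N+k_N)}=Ue^{ik_1}\cdots e^{ik_N},\]
that is, $\|\rho_1(u_{1,m})-U\rho_0(u_{1,m})\|\to0$. For $a\in G$ it follows that
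\[\lim_{m\to\infty}\|\delta(u_{1,m}^*au_{1,m})\|=\|U^*\rho_1(a)U-\rho_0(a)\|<\varepsilon.\]
By Proposition \ref{Prop2.3} (i), the path $u_t=u_{t,m}$ satisfies \eqref{Eq5} for large $m$.

The rest is the one-sided intertwining argument of \cite[Proposition 2.3.5]{Ror}, carried out with paths. Take dense sequences $(a_k)$ in $A$ and $(b_k)$ in $B$, and set $w_0=1$. We choose unitaries $w_n\in A$ and elements $c_{n,k}\in B$, $k\leq n$, inductively. At step $n$, let $u^{(n)}$ be a path satisfying \eqref{Eq5} for $\varepsilon=2^{-n}$ and
\[F_n=\{b_k : k\leq n\}\cup\{c_{m,k} : k\leq m<n\},\qquad G_n=\{w_{n-1}^*a_kw_{n-1} : k\leq n\}.\]
Put $w_n=w_{n-1}u_1^{(n)}$, and pick $c_{n,k}\in B$ with $\|w_n^*a_kw_n-c_{n,k}\|<2^{-n}$.

Define $v_t=w_{n-1}u^{(n)}_{t-n+1}$ for $t\in[n-1,n]$. For $b\in F_{n+1}$ and $t\geq n$, we have $\|v_tbv_t^*-w_nbw_n^*\|\leq2^{-n}$. Hence $\Ad v_t$ converges on $B$ to an isometric $*$-homomorphism $\psi:B\to A$. Moreover $\|\psi(c_{n,k})-a_k\|\leq2^{-n+1}$ for $k\leq n$, so $\psi$ is surjective.
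\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1.1}]
(i) Suppose first that $A$ is unital. Let $\varphi$ be $\psi^{-1}:A\to B$ followed by the inclusion of $B$ in $A$. For $a\in A$,
\[\|v_t^*av_t-\varphi(a)\|=\|\psi(\varphi(a))-v_t\varphi(a)v_t^*\|\to0.\]
So $\varphi$ is asymptotically inner. Its image is $B$, and (a) and (b) follow from Proposition \ref{Prop2.3}.

If $A$ is non-unital, apply the unital case to $A+\C1$. The resulting endomorphism is asymptotically inner, so it restricts to an asymptotically inner endomorphism $\varphi$ of the ideal $A$, and its image is $\varphi(A)+\C1$. A bounded projection of $A$ onto $\varphi(A)$ would extend to one of $A+\C1$ onto $\varphi(A)+\C1$, which proves (a). If $X$ is a closed $\varphi(A)$-bimodule between $\varphi(A)$ and $A$, then $X+\C1$ is a closed bimodule over $\varphi(A)+\C1$. It equals $\varphi(A)+\C1$ or $A+\C1$, and intersecting with $A$ proves (b).

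\medskip
\noindent(ii) Let $\varphi$ be approximately inner, and assume that $\varphi(A)$ is maximal. For every closed ideal $I$ of $A$ we have $\|\varphi(a)+I\|=\|a+I\|$, and so $\varphi^{-1}(I)=I$. In particular $\ker(\pi\circ\varphi)=\ker\pi$ for every irreducible representation $\pi$ of $A$.

The Stone--Weierstrass theorem for type I algebras \cite[Proposition 11.1.6]{Dix} states that a \Css{} is all of $A$ if the irreducible representations of $A$ remain irreducible on it and inequivalent ones remain inequivalent. If every $\pi\circ\varphi$ were irreducible, then by (F1) and the equality of kernels this would give $\varphi(A)=A$. Hence there are an irreducible representation $\pi$ on a Hilbert space $\cH_\pi$ and a projection $q\neq0,1$ commuting with $\pi(\varphi(A))$. Maximality forces
\[\varphi(A)=\{a\in A : [\pi(a),q]=0\}.\]
Let $I=\pi^{-1}(\K(\cH_\pi))$. By (F1), $\pi(I)=\K(\cH_\pi)$, and therefore
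\[\pi(\varphi(A)\cap I)=\K(q\cH_\pi)\oplus\K((1-q)\cH_\pi).\]
On the other hand, $\varphi(A)\cap I=\varphi(I)$, and $\pi(\varphi(I))\cong I/\ker\pi\cong\K(\cH_\pi)$ is simple. This is a contradiction.

\medskip
\noindent(iii) Apply (i) to $B_0$, and write the endomorphism as $\varphi=\lim_t\Ad v_t^*$. The embeddings $\varphi_t=\Ad v_t\circ\varphi$ converge pointwise to $\id_{B_0}$, and none of them has a bounded left inverse. Thus the embeddings $\iota_t=\iota\circ(\id_{B_1}\otimes\varphi_t)$ converge pointwise to $\iota$, and they are unital if $\iota$ is.

We conclude by slicing, as in \cite{Sat}. Choose $h\in B_1$ and $\omega\in B_1^*$ with $\omega(h)=1$. If $R:A\to B$ were a bounded left inverse of $\iota_t$, then
\[y\mapsto(\omega\otimes\id_{B_0})\big(R(\iota(h\otimes y))\big)\]
would be a bounded left inverse of $\varphi_t$. Hence $\iota_t(B)$ is uncomplemented in $A$.
\end{proof}

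Part (i) of the following corollary applies, for instance, to $\cZ$, to UHF algebras, to simple infinite dimensional unital AH algebras whether or not they absorb $\cZ$, and to $\mathrm{C}^*_r(\mathbb{F}_2)$. Part (ii) extends \cite[Corollary 3.4]{Sat}.

\begin{corollary}\label{Cor3.4}
\leavevmode
\begin{itemize}
\item[\rm (i)] A separable simple \Cs{} $A$ has an injective endomorphism with no conditional expectation if and only if it is not isomorphic to the compact operators on a Hilbert space. In that case it has one whose image is maximal and uncomplemented, and has trivial relative commutant if $A$ is unital.
\item[\rm (ii)] If $A$ is separable and not of type I, then the endomorphisms with no bounded linear left inverse are point-norm dense in the set of all endomorphisms of $A$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) An injective endomorphism $\varphi$ of an algebra of all compact operators contains the identity representation. So there is an isometry $V$ with $V^*\varphi(x)V=x$ for all $x$, and $\Ad V^*$ is a conditional expectation. By (F1), every other separable simple algebra fails to be of type I, and Theorem \ref{Thm1.1} (i) applies. Suppose that $A$ is unital and that a self-adjoint $x\in A$ commutes with $\varphi(A)$. Then $x$ is central in $\mathrm{C}^*(\varphi(A),x)$, which is $\varphi(A)$ or $A$. Both are simple and contain $1_A$, so $x$ is a scalar.

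(ii) A non-injective endomorphism has no left inverse. For an injective one, use Theorem \ref{Thm1.1} (iii) with $B_1=\C$.
\end{proof}

\section{Transportable \Cs s}\label{Sec4}
Kirchberg asked whether $\cO_2$, or an infinite dimensional unital separable AF algebra, is transportable in $\cO_2$; see \cite[Section 4]{Sat}. Sato gave a negative answer for the $\cZ$-absorbing algebras. We now decide the question for all unital separable nuclear \Cs s. The following notions are Kirchberg's, in the form given in \cite[Definition 4.1]{Sat}.

\begin{definition}\label{Def4.1}
Let $A$ be a unital separable nuclear \Cs. A unital embedding $\iota:A\to\cO_2$ is \emph{in general position} if $\iota(A)'\cap\cO_2$ contains a unital copy of $\cO_2$. We call $A$ \emph{transportable in $\cO_2$} if any two such embeddings differ by an automorphism of $\cO_2$.
\end{definition}

For algebras of type I we enlarge the algebra instead of using an endomorphism.

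\begin{lemma}\label{Lem4.2}
Every infinite dimensional unital separable nuclear \Cs{} $A$ has a unital embedding with no conditional expectation into some unital separable nuclear \Cs{} $A_1$.
\end{lemma}
\begin{proof}
If $A$ is not of type I, take $A_1=A$ and use Theorem \ref{Thm1.1} (i). Suppose that $A$ is of type I. If every non-zero closed ideal had a unit, then every open subset of the primitive ideal space would be closed. This compact $T_0$-space would then be finite and discrete. So $A$ would be a finite direct sum of unital simple algebras of type I, and thus finite dimensional. Hence $A$ has a non-zero closed ideal $I$ with no unit. Adding its annihilator, we may assume that $I$ is essential, so that $A$ is contained in the multiplier algebra $\mathcal{M}(I)$.

Let $h$ be a strictly positive contraction in $I$, and $(a_k)$ a dense sequence in $A$. Since $I$ has no unit, $0$ is an accumulation point of $\Sp(h)$. We choose continuous functions $g_n:[0,1]\to[0,1]$ vanishing near $0$, starting from $g_1=0$. Given $g_n$, take $t_n\in\Sp(h)\cap(0,1/n)$ with $g_n=0$ on $[0,t_n]$. Consider the elements $g(h)$, where $g:[0,1]\to[0,1]$ is continuous, vanishes near $0$, and equals $1$ on $[t_n,1]$. They form a convex set containing an approximate unit of $I$. By (F3), we can take $g_{n+1}$ of this form with
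\[\|[g_{n+1}(h),a_k]\|<2^{-n}\qquad(k\leq n).\]

The functions $g_{n+1}-g_n$ are non-negative and have sum at most $1$, and $(g_{n+1}-g_n)(t_n)=1$. For $S\subset\N$, the series
\[x_S=\sum_{n\in S}\big(g_{n+1}(h)-g_n(h)\big)\]
converges strictly to a positive contraction in $\mathcal{M}(I)$. The corresponding series for $[x_S,a_k]$ converges in norm, so $[x_S,A]\subset I$. Evaluation at the points $t_n$ shows that $\|x_S-x_{S'}\|\geq1$ for $S\neq S'$. As $A$ is separable, some $x=x_S$ is not in $A$.

Let $A_1=\mathrm{C}^*(A,x)\subset\mathcal{M}(I)$. Then $A_1/I$ is a quotient of $(A/I)\otimes C[0,1]$, so $A_1$ is an extension of nuclear algebras and is nuclear. A conditional expectation $E:A_1\to A$ would be an $A$-bimodule map, and so $E(x)y=E(xy)=xy$ for all $y\in I$. This gives $x=E(x)\in A$, a contradiction.
\end{proof}

\begin{theorem}\label{Thm4.3}
For a unital separable nuclear \Cs{} $A$, the following are equivalent.
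\begin{itemize}
\item[\rm (i)] $A$ is transportable in $\cO_2$.
\item[\rm (ii)] Every unital embedding of $A$ into $\cO_2$ has a conditional expectation.
\item[\rm (iii)] $A$ is finite dimensional.
\end{itemize}
In particular, no infinite dimensional unital separable AF algebra is transportable in $\cO_2$.
\end{theorem}
\begin{proof}
By Kirchberg's theorem \cite[Theorem 6.3.12]{Ror}, every separable nuclear \Cs{} has an embedding into $\cO_2$ with a conditional expectation. For a unital algebra the embedding can be taken unital, since the non-zero corners of $\cO_2$ are isomorphic to $\cO_2$.

(i)$\Rightarrow$(ii). We follow the argument of \cite[Theorem 4.2]{Sat}. Let $\iota:A\to\cO_2$ be a unital embedding with a conditional expectation $E$, and let $\eta:A\to\cO_2$ be any unital embedding. The embeddings $\iota\otimes1$ and $\eta\otimes1$ into $\cO_2\otimes\cO_2\cong\cO_2$ are in general position. So $\alpha\circ(\eta\otimes1)=\iota\otimes1$ for some automorphism $\alpha$. For any state $\tau$ of $\cO_2$, the map $y\mapsto(E\otimes\tau)(\alpha(y\otimes1))$ is a conditional expectation for $\eta$.

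(ii)$\Rightarrow$(iii). If $A$ is infinite dimensional, compose the embedding $A\to A_1$ of Lemma \ref{Lem4.2} with a unital embedding of $A_1$ into $\cO_2$. A conditional expectation for the composition would restrict to one for $A\to A_1$.

(iii)$\Rightarrow$(i). Let $e^{(r)}_{jl}$ be a system of matrix units for $A$, and let $\iota,\eta:A\to\cO_2$ be unital embeddings. By (F4), there are $w_r\in\cO_2$ with $w_r^*w_r=\iota(e^{(r)}_{11})$ and $w_rw_r^*=\eta(e^{(r)}_{11})$. Then $w=\sum_{r,j}\eta(e^{(r)}_{j1})\,w_r\,\iota(e^{(r)}_{1j})$ is a unitary, and $\Ad w\circ\iota=\eta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.
\bibitem{Bla} B. Blackadar, \emph{Nonnuclear subalgebras of $\mathrm{C}^*$-algebras}, J. Operator Theory 14 (1985), 347--350.
\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$\mathrm{C}^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.
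\bibitem{Cun} J. Cuntz, \emph{K-theory for certain $\mathrm{C}^*$-algebras}, Ann. of Math. 113 (1981), 181--197.
\bibitem{Dix} J. Dixmier, \emph{$\mathrm{C}^*$-algebras}, North-Holland, 1977.
\bibitem{Kir} E. Kirchberg, \emph{On subalgebras of the CAR-algebra}, J. Funct. Anal. 129 (1995), 35--63.
\bibitem{Kis} A. Kishimoto, \emph{The representations and endomorphisms of a separable nuclear $\mathrm{C}^*$-algebra}, Internat. J. Math. 14 (2003), 313--326.
\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, \emph{Homogeneity of the pure state space of a separable $\mathrm{C}^*$-algebra}, Canad. Math. Bull. 46 (2003), 365--372.
\bibitem{Ped} G. K. Pedersen, \emph{$\mathrm{C}^*$-algebras and their automorphism groups}, Academic Press, 1979.
\bibitem{Put} I. F. Putnam, \emph{An excision theorem for the K-theory of $\mathrm{C}^*$-algebras, with applications to groupoid $\mathrm{C}^*$-algebras}, arXiv:2008.09705.
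\bibitem{Ror} M. R\o rdam, \emph{Classification of nuclear, simple $\mathrm{C}^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.
\bibitem{Sat} Y. Sato, \emph{Endomorphisms of $\cZ$-absorbing $\mathrm{C}^*$-algebras without conditional expectations}, arXiv:2309.11068.
\bibitem{Suz} Y. Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. 375 (2020), 1273--1297; arXiv:1805.02077.
\end{thebibliography}

\end{document}
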